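\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\Lv}{\mathcal L}

\begin{document}

\title[Envelopes of holomorphy over singular surfaces]{Envelopes of holomorphy over Stein surfaces with star-shaped singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal Stein surface whose singular points have star-shaped resolution graphs. We show that every locally Stein Riemann domain over the regular part of $X$, with any number of sheets, becomes a Stein space once its punctures are filled in. Hence every open subset of $X$ has a Stein envelope of holomorphy. This answers a question of Col\c{t}oiu for these surfaces, which include all surfaces with quasi-homogeneous singularities.
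\end{abstract}

\maketitle
{\tiny\tableofcontents}

\section{Introduction}

\subsection{General setting}
Let $X$ be a normal Stein space of dimension two, $S$ its singular set, and $X^*=X\setminus S$. A \emph{Riemann domain} over $X^*$ is a second countable Hausdorff manifold $D$ with a local biholomorphism $q:D\to X^*$. It is \emph{locally Stein} if every point of $X^*$ has a neighborhood with Stein preimage. By \cite{DG}, every Stein open subset of $X^*$ then has Stein preimage. No condition is imposed at the points of $S$.

Let $U$ be a small standard neighborhood of $p\in S$. A component of $q^{-1}(U\setminus\{p\})$ which is a finite covering of $U\setminus\{p\}$ is called a \emph{puncture}; we identify it with its restrictions to smaller $U$. By \cite{GR}, adding one point turns a puncture into a normal surface, finite over $U$. Filling in all the punctures gives a normal surface $\widehat D\supset D$.

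A singular point is \emph{star-shaped} if the dual graph of its minimal good resolution consists of one central curve, of any genus, with disjoint chains of rational curves attached to it. Quasi-homogeneous singularities are star-shaped \cite{OW}.

\begin{theorem}\label{main}
Suppose that the singular points of $X$ are star-shaped, and let $D$ be a locally Stein Riemann domain over $X^*$. Then $\widehat D$ is Stein. In particular, $D$ is Stein if and only if it has no punctures.
\end{theorem}

\begin{corollary}\label{env}
Every open subset $W$ of such a surface is an open subset of a normal Stein surface $\widehat W$ with $\mathcal O(\widehat W)=\mathcal O(W)$.
\end{corollary}

\begin{rem}
Col\c{t}oiu \cite[\S4]{C} asks whether envelopes exist in every normal Stein surface. We do not settle the question for other resolution graphs. Our proof uses an approximate circle action near the singular point, and this is what the hypothesis provides.
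\end{rem}

The main task is to keep the hull of a compact set away from $S$. We do so in the model of a negative line bundle over a curve. We thicken the hull and the boundary of $D$, and solve a Dirichlet problem between them. Pseudoconvexity bounds the energy of the solution along the fibers. On the other hand, a point of the hull at distance $\exp(-2^k)$ from the zero section costs energy of order at least $1/k$, unless its orbit under the rotation of the fibers closes up in $D$. Since $\sum 1/k$ diverges, all orbits close up at some level. From there on the problem is one-dimensional.

\subsection{The Levi problem on singular spaces}
Envelopes exist over Stein manifolds \cite{DG}. They can fail to exist in a normal Stein threefold with one singular point \cite{G}. For isolated singularities, Col\c{t}oiu and Diederich \cite{CD}, extending \cite{AN}, proved that an unbranched domain is Stein if it is locally Stein at \emph{all} points, the singular ones included. An envelope is known in advance to be locally Stein only at the regular points, so their theorem does not apply to it.

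Under the weaker hypothesis, quotient singularities reduce to the smooth case; see \cite{Ne} for more general quotients. The closest earlier results for other surface singularities are due to Col\c{t}oiu and Tib\u{a}r. They showed that the universal covering of a small punctured neighborhood is Stein when it is infinite \cite{CT1}, and that increasing unions of Stein open subsets have the disc property \cite{CT2}. To construct envelopes one has to allow domains which are neither coverings nor subsets of $X$.

\subsection{Local maximum sets}
We write psh for plurisubharmonic. A closed subset $Y$ of a complex manifold has the \emph{local maximum property} at $y\in Y$ if no smooth, strictly psh function has a local maximum on $Y$ at $y$. We use three standard facts; see \cite{Sl}.
\begin{itemize}
\item[(M1)] At such a point, no smooth $F$ whose Levi form is positive definite on $\ker\partial F(y)$ has a local maximum on $Y$. (Consider $e^{AF}$ with $A$ large.)
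\item[(M2)] Let $Y$ be compact, with this property outside a compact set $K$, in a manifold carrying a strictly psh function. Then functions psh near $Y$ attain their maximum over $Y$ on $Y\cap K$.
\item[(M3)] In dimension two, $Y$ has this property throughout an open set if and only if its complement is locally pseudoconvex there.
\end{itemize}

\begin{definition}
For compact $K\subset D$, let $\M(K)$ be the family of closed sets $Y\subset D$ which are relatively compact in $\widehat D$ and have the local maximum property outside $K$. The \emph{hull} $H(K)$ is the union of this family.
\end{definition}

The family $\M(K)$ is closed under finite unions. Its members satisfy (M2) for psh functions which are bounded above on them: add $\epsilon\log\sum|f_i\circ q|^2$, where the $f_i$ define $S$, and let $\epsilon\to0$. In particular $H(K)$ lies over a compact subset of $X$. Theorem \ref{main} will be deduced from the next statement.

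\begin{prop}\label{hull}
Under the hypotheses of Theorem \ref{main}, $H(K)$ is relatively compact in $\widehat D$ for every compact $K\subset D$.
\end{prop}

\subsection{Circular domains in a negative line bundle}\label{model}
We first treat the situation to which everything will be reduced. Let $\pi:L\to\Sigma$ be a negative line bundle over a compact Riemann surface. Choose a metric on $L$ for which $t=\log|\cdot|$ satisfies $dd^ct=\pi^*\omega_\Sigma$ with $\omega_\Sigma>0$; here $d^c=i(\bar\partial-\partial)$. For large $R_0$ put
\[B^*=\{-\infty<t<-R_0\}.\]
This is the complement of the vertex in a normal Stein surface $B$. We count the vertex as a point of $S$ even if it is smooth.

Let $q:D\to B^*$ be locally Stein. Functions and forms on $B^*$ keep their names when pulled back to $D$. The flow $y\mapsto e^\tau y$ lifts to a local flow $y\mapsto y\cdot\tau$ on $D$. We say that $y$ has a \emph{closed orbit} if $\theta\mapsto y\cdot i\theta$ is defined for all real $\theta$ and is periodic. By uniqueness of lifts, these points form an open set $D^\circ$, on which the period is locally constant.

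\begin{lemma}\label{circ}
Let $K\subset D^\circ$ be compact. There are a number $R$ and finitely many punctures whose union with $\{t\ge-R\}$ contains every $Y\in\M(K)$ with $Y\subset D^\circ$.
\end{lemma}

\begin{proof}
Each component of a fiber of $\pi\circ q:D^\circ\to\Sigma$ is a finite covering of an annulus $\{a<t<a'\}$, where $a\ge-\infty$. Let $\varpi:D^\circ\to\mathcal R$ be the map to the space of these components. Tubes around closed orbits give charts in which $\mathcal R\to\Sigma$ is a local homeomorphism.

The space $\mathcal R$ is Hausdorff. Indeed, take two families of closed orbits over a disc $\Delta\subset\Sigma$, of constant radii in a trivialization of $L$. Suppose that over one point they are distinct and lie in the same component. The annulus between them and the two families form a Hartogs figure in the Stein manifold $(\pi q)^{-1}(\Delta)$. So they bound an annulus in $D^\circ$ over every point of $\Delta$.

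By (M2), $\varpi(Y)$ meets only the finitely many components $\mathcal R_0$ of $\mathcal R$ which meet $\varpi(K)$. Suppose that $\mathcal R_0$ is noncompact. It carries a smooth $g\ge0$ with $dd^cg\ge\omega_\Sigma$. The set $Y\cap\varpi^{-1}(\mathcal R_0)$ is compact, because a puncture maps onto a compact component of $\mathcal R$. Applying (M2) to $g\circ\varpi-t$ bounds $-t$ on this set, independently of $Y$.

Suppose that $\mathcal R_0$ is compact. The upper semicontinuous function $a$ attains its maximum $a_0$ on $\mathcal R_0$. If $a_0$ were finite, then near the corresponding fiber $D$ would contain a covering of $\{a_0<t<a_0+\epsilon\}$. This is the concave side of a strongly pseudoconvex hypersurface. By Levi's extension theorem, its inclusion in $(\pi q)^{-1}(\Delta)$ would extend across $t=a_0$, contrary to the definition of $a$. Hence $a\equiv-\infty$. As $a'$ is lower semicontinuous, $\varpi^{-1}(\mathcal R_0)\cap\{t<-R\}$ is a puncture for large $R$.
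\end{proof}

\section{Hulls over the regular part}

In this section $X$ is any normal Stein surface. We combine the flows of Hirschowitz \cite{Hi} with $L^2$ estimates, used in this context in \cite{FN}. Distances in $D$ refer to a Hermitian metric pulled back from $X^*$.

\begin{lemma}\label{reg}
Let $D\to X^*$ be locally Stein, and let $X'\Subset X$ be open and Stein.
\begin{enumerate}
\item There is a continuous psh function $\Theta$ on the part of $\widehat D$ over $X'$ such that
\[\{y\in q^{-1}(N):\operatorname{dist}(y,\partial D)\ge\epsilon,\ \Theta(y)\le c\}\Subset D\]
for all compact $N\subset X'\setminus S$ and all $\epsilon,c>0$.
\item If $K\subset D$ and $N\subset X^*$ are compact, then $H(K)\cap q^{-1}(N)\Subset D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose holomorphic vector fields $v_1,\dots,v_m$ on $X$ which vanish on $S$ and span the tangent spaces along $\overline{X'}\setminus S$.

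(1) Let $(\alpha_i)$ be an orthonormal basis of the $L^2$ holomorphic $2$-forms on $q^{-1}(X')$. This manifold becomes Stein when we remove the preimage of a curve $\{f=0\}\supset S$, and $L^2$ holomorphic forms extend across that preimage. Apply H\"ormander's estimate, with a strictly psh weight pulled back from $X$ and having a logarithmic pole at $q(y)$. It gives $\sum|\alpha_i(y)|^2\ge c(N,\epsilon)>0$ whenever $q(y)\in N$ and $\operatorname{dist}(y,\partial D)\ge\epsilon$.

Choose $\lambda_i\to\infty$ so slowly that $\sum\lambda_i|\alpha_i|^2$ converges locally uniformly, and put
\[\Theta=\sum_{i,j,l}\lambda_i|\alpha_i(v_j,v_l)|^2.\]
By normality and the maximum principle, $\Theta$ extends continuously over the punctures. A sequence of points $y$ as above which leaves every compact set has a subsequence lying at the centers of disjoint balls of fixed radius. Along it each $\alpha_i$ tends to zero, so $\Theta\to\infty$.

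(2) Take for $X'$ a sublevel set of a psh exhaustion, containing $N\cup q(K)$. After scaling the $v_j$, the composition of their flows is a holomorphic map $\Gamma:X'\times\mathbb B\to X$, where $\mathbb B$ is the unit ball of $\mathbb C^m$. Let $\delta(y)\le1$ be the radius of the largest ball about $0$ on which $\Gamma(q(y),\cdot)$ lifts through $y$.

If $U\subset X'\setminus S$ is a coordinate ball, the pull-back of $D$ to $U\times\mathbb B$ by $\Gamma$ is locally Stein, hence Stein. By Oka's theorem, $-\log\delta$ is psh. It vanishes near the points of $\widehat D\setminus D$. So $-\log\delta$ and $\Theta$ are bounded above on $H(K)$. Since $\Gamma(x,\cdot)$ is a submersion at $0$ for $x\in N$, the distance to $\partial D$ is bounded below on $H(K)\cap q^{-1}(N)$. Now apply (1).
\end{proof}

\section{Thickening of local maximum sets}

Let $B^*$ be as in Sect.\ \ref{model}, and let $J_0$ be its complex structure. The flows used above thicken a set by an amount which may be exponentially small in $|t|$. We need a thickening which is only polynomially small.

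\subsection{Choice of coordinates and balls}
A \emph{logarithmic chart} is a pair $(x,\zeta)$, where $x$ is a coordinate on $\Sigma$ and $e^\zeta$ is a linear fiber coordinate. We take these charts from a fixed finite atlas, translated so that $x=0$ at the point under consideration and scaled to be defined for $|x|<2$.

A complex structure $J$ on $B^*$ is \emph{admissible} if, around each point with $t=-T$, there are $J$-holomorphic coordinates which differ from a logarithmic chart by $O(e^{-T})$ in $C^4$ on $\{|x|<1,\ |\zeta-\zeta_0|<3\}$. The Levi form of $\varphi=1/|t|$ with respect to such a $J$ satisfies
\begin{equation}\label{phi}
\Lv\varphi(v)\ge c|t|^{-3}|v|^2
\end{equation}
if $R_0$ is large, the norm being that of the chart.

Given $y\in B^*$, $\xi\in T_{\pi(y)}\Sigma$ and $\tau\in\mathbb C$, let $z$ be $e^\tau$ times the parallel transport of $y$ along the geodesic $\exp(s\xi)$, $0\le s\le1$. For small $\xi$ and $|\tau|<3$ put
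\[Q(y,z)=\big(|\tau|^2+|t(y)|^8|\xi|^2\big)e^{-\varphi(y)},\qquad P_r(y)=\{z:Q(y,z)\le r^2\},\]
where $0<r\le1$. Thus $P_r(y)$ is a closed ball, of size about $r$ in $\zeta$ and $r|t|^{-4}$ in $x$. For large $R_0$,
\begin{equation}\label{tri}
z\in P_s(y)\ \Longrightarrow\ P_{s'}(z)\subset P_{2(s+s')}(y)\qquad(s+s'\le1/2).
\end{equation}

\subsection{A Levi form computation}

\begin{lemma}\label{levi}
Let $J,J'$ be admissible. Suppose that $Y$ has the local maximum property for $J$ at $y_0$, and that $f$ is smooth and strictly psh for $J'$ near $z_0\in P_r(y_0)$. If $|t(y_0)|\ge T_0$, then $f(z)$ does not have a local maximum at $(y_0,z_0)$ on $\{(y,z):y\in Y,\ z\in P_r(y)\}$.

The constant $T_0$ depends only on $J$, $J'$ and a lower bound for $r$. If $J=J'$, it is independent of $r$.
\end{lemma}

\begin{proof}
Suppose the contrary, and let $\Psi=\log(Q/r^2)$. By the maximum principle and Hopf's lemma, $\Psi(y_0,z_0)=0$ and $df=m\,d_z\Psi$ there, with $m>0$.

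Put $T=|t(y_0)|$ and $b=T^{-4}$. Use $J$-coordinates $(x,\zeta)$ for $y$ and $J'$-coordinates $(x',\zeta')$ for $z$, both close to the same logarithmic chart. Set
\[\eta_1=\frac{x'-x}{rb},\qquad \eta_2=\frac{\zeta'-\zeta}{r}.\]
In the variables $(y,\eta_1,\eta_2)$ we have
\begin{equation}\label{psi}
\Psi=\log\big(|\eta_1|^2e^{\mu(y)}+|\eta_2|^2\big)-\varphi(y)+O(b)\quad\text{in }C^2.
\end{equation}
Here $\mu=\lambda+8\log(|t|/T)$, and $e^\lambda|dx|^2$ is the metric of $\Sigma$. Indeed, geodesics and parallel transport contribute an error $O(b)$. The change of coordinates contributes $O(e^{-T}/rb)$, and only $O(e^{-T}/b)$ if $J=J'$.

Define a $(J,J')$-holomorphic map $z=h(y)$ with $h(y_0)=z_0$ by
\[\eta_j=\eta_j(y_0,z_0)\,e^{\ell_j(y-y_0)},\qquad j=1,2,\]
where the $\ell_j$ are complex linear. Put $g(y)=\Psi(y,h(y))$. First choose $2\operatorname{Re}\ell_1=d\varphi-d\mu$ and $2\operatorname{Re}\ell_2=d\varphi$ at $y_0$, so that $dg(y_0)=O(b)$. Then add one linear function of size $O(b)$ to both $\ell_j$, to obtain $dg(y_0)=0$.

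Let $\kappa=|\eta_1|^2e^\mu/(|\eta_1|^2e^\mu+|\eta_2|^2)$ at $(y_0,z_0)$. By \eqref{psi}, at $y_0$ we have
\begin{equation}\label{lg}
\Lv g(v)=-\Lv\varphi(v)+\kappa\Lv\mu(v)+O(b)|v|^2
\le(-cT^{-3}+Cb)|v|^2+C\kappa|v_x|^2.
\end{equation}
We used \eqref{phi} and the fact that $-\log|t|$ is psh for $J_0$.

Now let $v\in\ker\partial_y\Psi$, the derivative being taken with $z$ fixed. Then
\[(rb)^{-1}\Psi_{\eta_1}v_x+r^{-1}\Psi_{\eta_2}v_\zeta=O(|v|).\]
Since $|\Psi_{\eta_1}|\ge c\sqrt\kappa-Cb$, this gives $\sqrt\kappa\,|v_x|\le Cb|v|$. By \eqref{lg}, $\Lv g$ is negative definite on $\ker\partial_y\Psi$ when $T$ is large.

Finally, move $h(y)$ in a fixed direction transversal to $\partial P_r(y_0)$, to get a smooth map $\tilde h$ with $\Psi(y,\tilde h(y))=0$. The function
\[F=f\circ\tilde h=f\circ h-mg+O(|y-y_0|^3)\]
has a local maximum on $Y$ at $y_0$. There $\partial F=-m\,\partial_y\Psi$, because $dg=0$, and $\Lv F\ge-m\Lv g$. This contradicts (M1).
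\end{proof}

\subsection{Lifted balls}
Fix an admissible $J$ and take $R_0\ge T_0$. Suppose that $(B^*,J)$ is the complement of a point in a normal Stein surface, and let $D\to(B^*,J)$ be locally Stein. For $r<1$, let $D_r$ be the open set of those $y\in D$ for which $q$ has a section through $y$ over $P_r(q(y))$. Write $P_r(y)$ for the image of this section. For $Y\subset D_r$ put $Y_r=\bigcup_{y\in Y}P_r(y)$. Note that $\overline{D_{2r}}\subset D_r$.

\begin{lemma}\label{thick}
If $K\subset D_r$ is compact and $Y\in\M(K)$, then $Y\subset D_r$ and $Y_r\in\M(K_r)$. Moreover, $D_r$ is locally pseudoconvex in $D$.
\end{lemma}

\begin{proof}
If $s\le r$ and $Y\subset D_s$, then $Y_s\in\M(K_r)$ by Lemma \ref{levi}. The function $\rho(y)=\sup\{s:y\in D_s\}$ is positive, lower semicontinuous, and equal to $1$ near the points of $\widehat D\setminus D$. So it attains its minimum on $Y$, say at $y$.

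Suppose that $\rho(y)\le r$. The balls $P_s(y)$ with $s<\rho(y)$ lie in $H(K_r)$. By Lemma \ref{reg}(2), their union is relatively compact in $D$. The section therefore extends to the closed ball of radius $\rho(y)$, and then beyond it, a contradiction.

Applied to analytic discs, this shows that a closed disc in $D$ with boundary in $D_r$ lies in $D_r$. The last assertion follows.
\end{proof}

\section{An energy estimate}\label{energy}

In this section and the next, $J=J_0$. Fix a compact $K\subset D$, and $r<1/4$ so small that $K\subset D_r$ and $K_r\subset D_{2r}$. Take $\Theta$ from Lemma \ref{reg}, with $X'$ a sublevel set of $t$ containing $q(K_r)$, and set
\[\Omega=D_r\cap\{\Theta<1+\max\nolimits_{K_r}\Theta\}.\]
This open set is locally pseudoconvex and contains the closure of $H(K_r)$ in $D$. Its part over any compact subset of $X'\setminus S$ is relatively compact in $D$. Choose $R_1$ with $K_r\subset\{t>-R_1+3\}$, and put $R_2=R_1+3$. We use the K\"ahler form
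\[\omega=dd^c\sigma\ge dd^ct+\tfrac14|t|^{-3/2}dt\wedge d^ct,\qquad\sigma=t-|t|^{1/2}.\]
Constants $C$ may depend on these data, but not on $Y$, $R$ or $M$ below.

\subsection{The Dirichlet problem}
The next proof is a weighted form of a known argument, which shows that a harmonic function that is locally constant on a compact pseudoconvex boundary is pluriharmonic; see \cite{NR}.

\begin{prop}\label{en}
Let $Y\in\M(K)$ and $R>R_2$. There is a Lipschitz function $u:D\cap\{-R\le t\le-R_2\}\to[0,1]$, equal to $0$ on $Y_r$ and to $1$ outside $\Omega$, such that
\[\int_{\{-R\le t\le-R_2\}}du\wedge d^cu\wedge dd^c\Phi\le C(1+M)\]
whenever $0\le M\le R$ and $\Phi$ is a smooth psh function on $B^*$ with $3t-M\le\Phi\le t$.
\end{prop}

\begin{proof}
We work in $\{t<-R_1+3\}$. Choose a smooth $u_0$ with values in $[0,1]$, equal to $0$ near $Y_r$ and to $1$ near $D\setminus\Omega$. Since $Y_r\subset H(K_r)$, we can choose it independently of $Y$ on the slab $|t+R_1|\le2$. For very negative $t$, the set $Y_r$ lies in finitely many punctures contained in $\Omega$. So we can also take $du_0=0$ there, and then
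\[E_0=\int du_0\wedge d^cu_0\wedge\omega<\infty.\]

Let $R'>5R$. By Lemma \ref{thick} and (M3), $G=\Omega\setminus Y_r$ is locally pseudoconvex. On $G\cap\{-2R'-2<t<-R_1+2\}$ there is a smooth psh function which is bounded below and tends to $+\infty$ at $\partial G$. To get it, patch the local functions $-\log\operatorname{dist}(\cdot,\partial G)$, whose differences are bounded, with the help of $\sigma$, as in \cite{AN}; then use Richberg's regularization.

Add a nonnegative function of $t$ which vanishes on $[-2R'-1,-R_1+1]$ and blows up at the ends of $(-2R'-2,-R_1+2)$. A large regular sublevel set $G'$ of the sum is smoothly bounded and relatively compact. In $\{-2R'\le t\le-R_1\}$ its boundary is pseudoconvex, and it contains the support of $du_0$.

Let $u$ solve $dd^cu\wedge\omega=0$ in $G'$, with $u=u_0$ on $\partial G'$ and outside $G'$. Then $u$ is smooth on $\overline{G'}$, $0\le u\le1$, and its energy is at most $E_0$. Caccioppoli's inequality for $u-u_0$ gives
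\begin{equation}\label{top}
\int_{\{-R_1-1\le t\le-R_1\}}du\wedge d^cu\wedge\omega\le C,
\end{equation}
because $u_0$ and the volume of $\Omega$ in the slab are fixed.

Let $\chi\ge0$ be smooth and supported in $\{-2R'\le t\le-R_1\}$. Since $u$ is locally constant on $\partial G'$ there, two applications of Stokes' theorem yield
\begin{equation}\label{stokes}
\int_{G'}du\wedge d^cu\wedge dd^c\chi=\int_{\partial G'}\chi\,d^cu\wedge dd^cu-\int_{G'}\chi\,(dd^cu)^2\ge0.
\end{equation}
For the sign, write $u=\mathrm{const}+\lambda\varrho$ with $\varrho$ a defining function. The boundary integrand is then $\chi\lambda^2d^c\varrho\wedge dd^c\varrho\ge0$. Also $(dd^cu)^2\le0$, because $dd^cu$ has trace zero and the dimension is two.

Put $A=M+3R_2$. Let $\Phi_1$ be $\Phi$ for $t\le-R_2$, and a regularized maximum of $\Phi$ and $2A(t+R_1+2)$ for $t\ge-R_2$. It is smooth and psh, and equals $2A(t+R_1+2)$ for $t\ge-R_1-1$. Let $h$ be smooth, concave and nonincreasing, constant on $(-\infty,-5R]$, with $h(s)=4A-s$ for $s\ge-4R$. Take
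\[\chi=\vartheta(t)\,h(\Phi_1),\]
where $\vartheta$ is a standard cutoff, equal to $1$ on $[-R',-R_1-1]$ and supported in $[-2R',-R_1]$.

On $\{-R'\le t\le-R_1-1\}$ we have $dd^c\chi\le0$, and $dd^c\chi=-dd^c\Phi$ on $\{-R\le t\le-R_2\}$. In the upper cutoff region $dd^c\chi\le CA\omega$. In the lower one $dd^c\chi\le CR(R')^{-1/2}\omega$. By \eqref{top} and \eqref{stokes}, the integral in the statement is at most
\[CA+CR(R')^{-1/2}E_0.\]
It suffices to have chosen $R'\ge(RE_0)^2$.
\end{proof}

\subsection{Concentration on thin tubes}
For an interval $I\subset[R_2,R]$ and $x\in\Sigma$, let $E(x,I)$ be the Dirichlet integral of $u$ on the Riemann surface $(\pi q)^{-1}(x)\cap\{|t|\in I\}$. Let $E_\delta(I)$ be the supremum of the means of $E(\cdot,I)$ over coordinate discs of radius $\delta$. Fix $j_0$ with $2^{j_0-1}>R_2$, and put
\[e_j=E_{2^{-10j}}([2^j,2^{j+1}]),\qquad j\ge j_0,\quad 2^{j+1}\le R.\]

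\begin{lemma}\label{tubes}
For large $R$ we have $\sum_je_j\le C$, and $E_{T^{-5}}([R_2,R])\le C\log T$ for $2\le T\le R$.
\end{lemma}

\begin{proof}
Let $\chi_0(x)$ be a cutoff, equal to $1$ for $|x|\le1/2$ and supported in $|x|<1$. For a smooth function $\beta(t)\le0$ with bounded derivative, consider
\[\psi=\chi_0(x)\log\frac{|x|^2+e^{2\beta}}{|x|^2+1},\qquad 2\beta\le\psi\le0.\]
The function $\log(|x|^2+e^{2\beta})$ is convex and increasing in $\log|x|$ and $\beta$, with bounded first derivatives. Where $|x|\ge1/2$, $\psi$ has bounded derivatives in $(x,\beta)$. Hence
\[dd^c\psi\ge-C\,dd^ct-C\big((\beta')^2+|\beta''|\big)\,dt\wedge d^ct.\]
Where $\beta\equiv\log\delta$ and $|x|\le\delta\le1/2$, we have $dd^c\psi\ge(c\delta^{-2}-C)\pi^*\omega_\Sigma$.

For each $j$ choose any center in $\Sigma$. Let $\psi_j$ correspond to a function $\beta_j$ which equals $\log2^{-10j}$ for $|t|\in[2^j,2^{j+1}]$ and is cut off within $[2^{j-1},2^{j+2}]$. Then $(\beta_j')^2+|\beta_j''|\le Cj^24^{-j}\le C|t|^{-3/2}$ on its support, so $dd^c\psi_j\ge-C\omega$. The supports have bounded overlap. For a fixed small $\epsilon_0$, the function $\Phi=\sigma+\epsilon_0\sum\psi_j$ is therefore psh, with $dd^c\Phi\ge c\,2^{20j}\pi^*\omega_\Sigma$ on the $j$th tube. Proposition \ref{en} applies with $M\le C$ and gives the first estimate.

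For the second, use $\Phi=\sigma+\epsilon_0\psi$ with $\beta\equiv-5\log T$, and $M=C\log T$.
\end{proof}

\section{Bounded energy forces closed orbits}

Let $H$ be the closure of $H(K)$ in $D$.

\begin{prop}\label{closed}
There are arbitrarily large $T$ such that every point of $H\cap\{t=-T\}$ has a closed orbit.
\end{prop}

\begin{proof}
Let $\epsilon$ be small, $k_0\ge2j_0$ large, and $k_1$ much larger. Put $R=2^{k_1+3}$. By Lemma \ref{reg}(2), $H\cap\{t\ge-R\}$ is compact. So there is $Y\in\M(K)$ such that $P_{r/2}(y)\subset Y_r$ for all $y$ in this set. Take $u$ from Proposition \ref{en}, and put
\[\tilde e_k=\Big(\sum_{j_0\le j\le k}2^{(j-k)/2}e_j^{1/2}\Big)^2.\]
By Young's inequality and Lemma \ref{tubes}, $\sum\tilde e_k\le C$, independently of $k_1$. Since $\sum1/k$ diverges, a large enough $k_1$ gives some $k\in[k_0,k_1]$ with
\begin{equation}\label{quiet}
k\,\tilde e_k\le\epsilon.
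\end{equation}
Put $T=2^k$. Suppose that $y\in H$, that $t(y)=-T$, and that the orbit of $y$ is not closed.

\emph{Step 1: a family of discs.} Let $\Delta=\{|\tau|<d\}$ be the largest disc with $d\le T/2$ on which $\tau\mapsto y\cdot\tau$ is defined and has values in $D_{r/4}$. Then $d\ge r/4$. Let $(0,\zeta_0)$ be the coordinates of $q(y)$. For $|x|<T^{-5}$ and $\tau\in\Delta$, the point $(x,\zeta_0+\tau)$ has a lift $F(x,\tau)\in P_{r/4}(y\cdot\tau)$.

If $F(x,\tau)=F(x,\tau')$ with $\tau\ne\tau'$, then $y\cdot\tau=y\cdot\tau'$ and $\tau'-\tau\in2\pi i\mathbb Z$. Moreover $|\tau'-\tau|\ge d$. Otherwise uniqueness of lifts would give $y\cdot(\tau'-\tau)=y$, and the orbit would be closed. So $F(x,\cdot)$ is at most two-to-one, and it is injective on the segment $I=\{i\theta:|\theta|<d/2\}$.

Let $u_x=u\circ F(x,\cdot)$, and let $\mathcal E(x)$ be its Dirichlet integral on $\Delta$. For $j\ge k/2$, a covering argument gives $E_{T^{-5}}([2^j,2^{j+1}])\le Ce_j$. Hence the mean of $\mathcal E(x)$ over $|x|<T^{-5}$ is at most $C\tilde e_k$.

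Consider the mean values of $u_x$ on $I$ and on the discs of radius $r/20$ contained in $\Delta$. Any two of them differ by at most
\begin{equation}\label{osc}
C\big(\mathcal E(x)\log T\big)^{1/2}.
\end{equation}
This follows from the trace inequality on $\Delta$ and from Poincar\'e's inequality along a chain of $O(\log T)$ discs with bounded overlap. By \eqref{quiet}, the mean of \eqref{osc} over $x$ is at most $C\sqrt\epsilon$. Note that $u_x=0$ for $|\tau|<r/4$.

\emph{Step 2: $d=T/2$.} Otherwise there is $\tau_1\in\partial\Delta$ such that $z=y\cdot\tau_1$ lies in $D\setminus D_{r/4}$. If $\tau\in\Delta$ and $|\tau-\tau_1|\le r/10$, then $F(x,\tau)\notin D_r$. Indeed, if it were in $D_r$, we would have $z\in P_{r/8}(F(x,\tau))$, and \eqref{tri} would give $z\in D_{r/4}$. Thus every $u_x$ equals $1$ on a disc of radius $r/20$ in $\Delta$. This contradicts Step 1 when $\epsilon$ is small.

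\emph{Step 3: counting sheets.} For $|\theta|<T/4$, follow the ray $s\mapsto F(x,i\theta)\cdot s$, $s\ge0$, until it reaches $t=-R_2$ or first leaves $\Omega$. The ray exists up to that time because $\Omega\subset D_r$. For fixed $x$ the rays are disjoint, since they start at distinct points of the same level of $t$.

Let $V(x,\theta)$ be the initial value of $u$ on the ray plus its total variation along the ray. If the ray leaves $\Omega$, then $V\ge1$. By the Cauchy--Schwarz inequality, the part $|t|\in I'$ contributes at most $C(|I'|E(x,I')/T)^{1/2}$ to the mean of $V$ over $\theta$. Use dyadic intervals $I'$ for $j\ge k/2$, and the second estimate of Lemma \ref{tubes} for $|t|\le2\sqrt T$. The mean of $V$ over $(x,\theta)$ is then at most
\[C\sqrt\epsilon+C\sum_{k/2\le j\le k}(2^{j-k}e_j)^{1/2}+C(T^{-1/2}\log T)^{1/2}.\]
This is less than $1/2$ if $\epsilon$ is small and $k_0$ is large.

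So for some $x$, the rays which reach $t=-R_2$ inside $\Omega$ correspond to a set of $\theta$ of measure at least $T/4$. Their end points are distinct, and they lie over one circle in $B^*$. Over $\{t=-R_2\}$, the set $\Omega$ has at most a fixed number $N_0$ of sheets. Hence $T/4\le2\pi N_0$, which is false for large $k_0$.
\end{proof}

\begin{corollary}\label{cone}
Proposition \ref{hull} holds for locally Stein Riemann domains over $(B^*,J_0)$.
\end{corollary}

\begin{proof}
Take $T>R_2$ as in Proposition \ref{closed}. The union $K'$ of the orbits of the points of $H\cap\{t=-T\}$ is a compact subset of $D^\circ$. If $Y\in\M(K)$, then $Y\cap\{t\le-T\}\in\M(K')$.

By Lemma \ref{thick}, all members of $\M(K')$ lie in a fixed $D_s$. They can therefore be rotated through any angle less than $s$, and the rotated sets belong to $\M(K')$ again. So the orbit of a point of $H(K')$ exists for all time and stays in $H(K')$. By Lemma \ref{reg}(2), this set has finitely many points over each point of $B^*$. Hence $H(K')\subset D^\circ$. Lemmas \ref{circ} and \ref{reg}(2) finish the proof.
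\end{proof}

\section{Star-shaped singularities and envelopes}

\subsection{Reduction to a line bundle}

\begin{proof}[Proof of Proposition \ref{hull}]
By Lemma \ref{reg}(2), the closure of $H(K)$ is compact over the boundary of a small neighborhood of a singular point. Only finitely many singular points are involved. It is thus enough to prove the proposition over an arbitrarily small Stein neighborhood of one of them. We may also pull $D$ back to a finite covering of the punctured neighborhood, since punctures of the pull-back project onto punctures of $D$.

We choose the covering so that the singularity is resolved by a single smooth curve. Contract the chains in the resolution. The result is an orbifold with cyclic quotient points on the central curve, and a neighborhood of that curve retracts onto it as an orbifold. If the curve is rational with at most two such points, the singularity is a cyclic quotient; we pass to $\mathbb C^2$ and blow up the origin. Otherwise the orbifold curve has a finite covering by a smooth curve \cite[\S2]{Sc}. The induced covering of its neighborhood is a manifold, and it is unramified off the curve.

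So let $\Sigma$ be a smooth exceptional curve, with negative normal bundle $L$. Identify a neighborhood of $\Sigma$ with a neighborhood of the zero section by a tubular neighborhood map. Holomorphic coordinates $(x',w')$ with $\Sigma=\{w'=0\}$ induce coordinates $(x,w)$ on $L$, and $x'=x+O(|w|)$, $w'=w+O(|w|^2)$, with smooth remainders. Hence the complex structure $J$ of the surface is admissible. By \eqref{phi}, $(B^*,J)$ is a punctured Stein neighborhood of the singular point for large $R_0$.

Let $D\to(B^*,J)$ be locally Stein, and choose $r$ with $K\subset D_r$ and $K_r\subset D_{2r}$. For $Y\in\M(K)$, Lemma \ref{thick} gives $Y_r\subset H(K_r)\subset D_{2r}$. Take $R$ large, depending on $K$ and $r$. By Lemma \ref{levi} for the pair $(J,J_0)$, the set $Y_r$ has the local maximum property for $J_0$ in $\{t<-R\}$.

We claim that $D'=D_r\cap\{t<-R\}$ is locally Stein for $J_0$. Let $U\subset\{t<-R\}$ be a $J_0$-coordinate ball so small that $P_{r/2}(y)\subset P_r(y')$ for all $y,y'\in U$. Every component of $q^{-1}(U)$ which meets $D_r$ is a copy of $U$ contained in $D_{r/2}$. Consider a $J_0$-analytic disc in such a copy, with boundary in $D_r$. Repeat the proof of Lemma \ref{thick}, with radii in $[r/2,r]$ and with Lemma \ref{levi} for the pair $(J_0,J)$. It shows that the disc lies in $D_r$. So the part of $D'$ over $U$ is a disjoint union of pseudoconvex open subsets of $U$, as claimed.

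Apply Corollary \ref{cone} to $D'$ and the compact set $\overline{H(K_r)}\cap\{t=-R-1\}$. The sets $Y_r\cap\{t\le-R-1\}$ all lie in the union of one compact set and finitely many punctures of $D'$. These are punctures of $D$, and the proposition follows.
\end{proof}

\subsection{The exhaustion function}

\begin{proof}[Proof of Theorem \ref{main}]
For compact sets $K\subset N\subset\widehat D$, let $\widehat K_N$ be the set of common zeros in $N$ of all continuous psh functions $v\ge0$ which are defined near $N$ and vanish on $K$.

No continuous psh function $f$ has a strict local maximum on $\widehat K_N$ at a point $y\notin K$. Suppose otherwise. After adding a constant, $f(y)>0$ and $f<0$ on $\widehat K_N\cap\partial U$, for a small neighborhood $U$ of $y$ disjoint from $K$. Some $v$ as above is positive on the compact set $N\cap\partial U\cap\{f\ge0\}$. For large $A$, the function equal to $\max(f,Av)$ in $U$ and to $Av$ elsewhere is psh near $N$. It vanishes on $K$ but not at $y$, which is absurd.

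Thus $\widehat K_N$ has no isolated points outside $K$, and it has the local maximum property in $D\setminus K$. Remove small neighborhoods of the finitely many points of $K\setminus D$, and add their boundaries to $K$. Proposition \ref{hull} then shows that $\widehat K_N$ lies in a compact set independent of $N$.

We can therefore exhaust $\widehat D$ by compact sets $K_i$ such that $(\widehat{K_i})_N\subset\operatorname{int}K_{i+1}$ for all $N\supset K_i$. There are continuous psh functions $v_i\ge0$ near $K_{i+3}$ which vanish on $K_i$ and exceed $i$ on $K_{i+3}\setminus\operatorname{int}K_{i+1}$. Multiplying them successively by large constants, we arrange that $v_{i+1}>v_i$ near $\partial K_{i+3}$. Then
\[v(y)=\max\{v_i(y):y\in\operatorname{int}K_{i+3}\}\]
is a continuous psh exhaustion of $\widehat D$.

The pull-back of a positive strictly psh function on $X$ is strictly psh on $D$. A small perturbation near each point of the discrete set $\widehat D\setminus D$ makes it strictly psh on $\widehat D$. Adding it to $v$ gives a continuous strictly psh exhaustion. By Narasimhan's theorem \cite{N}, $\widehat D$ is Stein. If $D\neq\widehat D$, then $D$ is not Stein, because its holomorphic functions extend to $\widehat D$.
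\end{proof}

\begin{proof}[Proof of Corollary \ref{env}]
We may assume that $W$ is connected. Let $D\to X^*$ be the domain of simultaneous analytic continuation of $\mathcal O(W\setminus S)$ over the manifold $X^*$. Each component of its part over a coordinate ball is the domain of existence, over that ball, of a family of holomorphic functions. Such a domain is Stein by the theorems of Cartan--Thullen and Oka. So $D$ is locally Stein, and $\widehat W=\widehat D$ is Stein.

The inclusion of $W\setminus S$ in $X^*$ lifts to an open embedding in $D$. Each point of $W\cap S$ determines a one-sheeted puncture, so the embedding extends to $W$. By normality,
\[\mathcal O(\widehat W)=\mathcal O(D)=\mathcal O(W\setminus S)=\mathcal O(W).\qedhere\]
\end{proof}

\subsection{Examples}
The results apply to the normal cone over any smooth projective curve, and to the surfaces $z_1^a+z_2^b+z_3^c=0$. The latter are not quotient singularities when $1/a+1/b+1/c\le1$. They also apply to any singularity $f=0$ in $\mathbb C^3$ for which the lowest homogeneous part of $f$ defines a smooth plane curve, whether or not it admits a $\mathbb C^*$-action.

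Theorem \ref{main} has no analogue for three-dimensional cones. Let $D$ be the complement of the plane $\{z_1=z_2=0\}$ in $\{z_1z_4=z_2z_3\}\subset\mathbb C^4$. It is locally Stein over the regular part and has no puncture. But it contains $\{z_3=z_4=0\}\setminus\{0\}$ as a closed submanifold, so it is not Stein.

\end{document}
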